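\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On identifiability and solvability in the differential Waring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
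\subjclass[2020]{Primary 14N07; Secondary 12H05, 53C24, 58A20, 58C15}
\keywords{Waring problem, identifiability, contact loci, symmetric differential forms, infinitesimal invertibility}

\begin{abstract}
The differential Waring problem asks to write a symmetric differential form of degree $d$ on an $n$-manifold as a sum of $q$ powers $(\dd f_j)^d$ of differentials of functions. This is a system of $s=\binom{n+d-1}{d}$ partial differential equations in $q$ unknowns. We prove that, for all $n\geq 2$ and $d\geq 3$, its generic behavior is the one predicted by this count. If $q<s$ a generic sum of $q$ powers has a unique decomposition, even locally. If $q>s$ the linearized system at a generic map has a differential right inverse, and hence all nearby smooth forms are again sums of $q$ powers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A \textit{Waring decomposition} of length $q$ of a symmetric differential form $\gamma$ of degree $d$, on a smooth manifold $M$ of dimension $n$, is a map $f=(f_1,\dots,f_q)$ such that $\gamma$ is equal to
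$$\W_q(f):=(\dd f_1)^d+\dots+(\dd f_q)^d.$$
The form $\gamma$ is \textit{$q$-identifiable} if such a decomposition is unique up to reordering the $f_j$, adding constants to them and multiplying them by $d$-th roots of unity.

For $d=2$ a Waring decomposition of a Riemannian metric is an isometric immersion in Euclidean space \cite{Na56}. For even $d\geq 4$ the form $\W_q(f)$ encodes the Finsler metric induced on $M$ by the $\ell^d$-norm of $\R^q$. The problem in higher degree was studied by Gromov in \cite[Section 3.1.4]{Gr86}, and he discusses its relation with Waring's problem in \cite[Section 2.1]{Gr17}.

For homogeneous polynomials the generic picture is known. Apart from a short list of exceptions, the general form is a sum of powers of linear forms as soon as there are enough parameters \cite{AH95}, and a general sum with fewer summands is identifiable \cite{COV17}. For differential forms the parameters are functions. Set
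$$s_k=\binom{n+k-1}{k},\qquad s=s_d.$$
The equation $\W_q(f)=\gamma$ is overdetermined for $q<s$ and underdetermined for $q>s$. So one expects uniqueness in the first range and solvability in the second.

Both expectations come from the quadratic case. Berger, Bryant and Griffiths proved rigidity of general submanifolds in part of the overdetermined range \cite{BBG83}. Gromov conjectured that for $d=2$ and $q>s$ the operator $\W_q$ is open on a dense open set of maps \cite{Gr17}, and De Leo obtained openness at generic maps of full $2$-rank for $q\geq s+n-\sqrt{n/2}+1/2$ \cite{DL17}. In degree $d\geq 3$, to the best of our knowledge, the only published way of inverting the linearization of $\W_q$ is Nash's algebraic method. It needs at least $s+s_{d-1}$ functions, which is almost $2s$ when $d$ is large with respect to $n$. As for uniqueness, \cite{COV17} can be applied to each cotangent space, but this reaches only $q<s/n$.

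We prove both expectations in every degree $d\geq 3$. In Section \ref{sec:prel} we recall the notions we need, and in Section \ref{sec:char} we study the characteristic covectors of $\W_q$. In Section \ref{sec:id} we determine a differential analogue of the tangential contact locus, and we deduce the following result.

\begin{thm}\label{main1}
Let $n\geq 2$, $d\geq 3$ and $q<s$. There is an open and dense set of maps $f\in C^\infty(M,\R^q)$ with the following properties, for every connected open subset $U\subseteq M$.
\begin{itemize}
\item[(i)] If $g\in C^\infty(U,\C^q)$ and $\W_q(g)=\W_q(f)$ on $U$ then, after a permutation, $g_j=\zeta_jf_j+c_j$ with $\zeta_j^d=1$ and $c_j\in\C$.
\item[(ii)] If $v\in C^\infty(U,\C^q)$ and $\sum_j(\dd f_j)^{d-1}\dd v_j=0$ on $U$ then $v$ is constant.
\end{itemize}
\end{thm}

In particular, for even $d\geq 4$ and $q<s$, a generic $n$-dimensional submanifold of $\R^q$ with the $\ell^d$-norm is locally determined by its Finsler metric, up to isometries of the ambient space. In Section \ref{sec:inv} we turn to the underdetermined range.

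\begin{thm}\label{main2}
Let $n\geq 2$, $d\geq 3$ and $q>s$. Then $\W_q$ is infinitesimally invertible, and hence open, on an open and dense subset of $C^\infty(M,\R^q)$. For $q\leq s$ it is not infinitesimally invertible at any map.
\end{thm}

It follows that a smooth complex form with general jet at a point is, near that point, a sum of $s+1$ powers and not of $s-1$, see Corollary \ref{cor:rank}. Our statements concern generic maps and forms. In the determined case $q=s$ the linearized equation has many solutions at general analytic maps, see Remark \ref{rem:det}, but we do not decide openness or smooth uniqueness there.

The passage from contact loci to identifiability follows the pattern of \cite{CC02} and \cite{CO12}; a similar mechanism appears for bar frameworks in \cite{GHT10}. The use of non-characteristic covectors to remove the poles of a differential inverse is due to Gromov \cite[Section 2.3.8]{Gr86}, and it is also the basis of \cite{DL17}. The linearization of $\W_q$ is far from being a generic linear operator, so we construct the inverse in a different way, by differentiating a syzygy with respect to $f$.

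\section{Differential polynomials, generic maps and infinitesimal invertibility}\label{sec:prel}
From now on $n\geq 2$ and $d\geq 3$. Spaces of smooth sections carry the Whitney topology. The word \textit{general} refers to the Zariski topology over $\C$. Up to the factor $d$, the linearization of $\W_q$ at $f$ is
$$L_f(v)=\sum_{j=1}^q(\dd f_j)^{d-1}\dd v_j.$$

\begin{Definition}
Let $\mathcal G$ be an open subset of the jet space $J^k(M,\R^q)$. The operator $\W_q$ is \textit{infinitesimally invertible} over $\mathcal G$ if for all $f$ with $j^kf(M)\subset\mathcal G$ there is a linear differential operator $R_f$ with $L_f\circ R_f=\Id$, whose order is bounded independently of $f$ and whose coefficients are smooth functions of a jet of $f$ of fixed order.
\end{Definition}

We will use the implicit function theorem of Nash and Gromov in the following form \cite[Section 2.3.2]{Gr86}, see also \cite[Section 2]{DL17}. It holds for any nonlinear differential operator, and in particular for $\W_q$ acting on complex valued maps.

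\begin{thm}\label{ift}
If $\W_q$ is infinitesimally invertible over $\mathcal G$ then it is an open map on the set of smooth $f$ with $j^kf(M)\subset\mathcal G$. Moreover, there is an integer $r$, depending only on the orders involved, such that for any such $f$ every smooth form sufficiently $C^r$-close to $\W_q(f)$ is the image of a smooth map.
\end{thm}

By a \textit{differential field} we mean a field $F\supseteq\C$ with commuting $\C$-derivations $\partial_1,\dots,\partial_n$. Elements $f_1,\dots,f_q\in F$ are \textit{differentially independent} if all the $\partial^\kappa f_j$ are algebraically independent over $\C$. We write $F\langle\partial\rangle$ for the ring of linear differential operators with coefficients in $F$. The following facts are standard, see \cite{Ko73} and \cite{Jo69}.
\begin{itemize}
\item[(D1)] $F\langle\partial\rangle$ is a Noetherian domain. Hence any $m+1$ elements of $F\langle\partial\rangle^m$ satisfy a non-trivial left linear relation.
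\item[(D2)] The module of K\"ahler differentials $\Omega_{F/\C}$ is a left $F\langle\partial\rangle$-module, and the universal derivation $\delta:F\to\Omega_{F/\C}$ commutes with the $\partial_i$. If the $f_j$ are differentially independent then the $\delta f_j$ are linearly independent over $F\langle\partial\rangle$.
\item[(D3)] If the $f_j$ are differentially independent then the $\partial^\kappa f_j$ are algebraically independent over the field of constants of $F$.
\item[(D4)] In a differential $\C$-algebra a prime ideal which is minimal over a differential ideal is differential.
\end{itemize}

We denote by $S^k$ the space of forms of degree $k$ in variables $e_1,\dots,e_n$, with coefficients in the ring under consideration, and we set $\nabla=\sum_ie_i\partial_i:S^k\to S^{k+1}$. In local coordinates $e_i=\dd x_i$, and $\nabla f=\dd f$ for a function $f$.

Let $A$ be the polynomial ring over $\C$ in the variables $\partial^\kappa f_j$ with $|\kappa|\geq 1$ and $1\leq j\leq q$. Let $A_k\subset A$ be generated by the variables of order at most $k$.

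\begin{Definition}
An ideal $\fa\subseteq A$ is \textit{large} if, for some $k$, the zero locus of $\fa\cap A_k$ in $\Spec A_k$ is empty or has codimension greater than $n$.
\end{Definition}

Fix a locally finite atlas of $M$. Given a large ideal $\fa$ and such a $k$, let $\mathcal G(\fa)\subseteq J^k(M,\R^q)$ be the open set of jets at which, in some chart, some element of $\fa\cap A_k$ does not vanish. Over each chart its complement lies in an algebraic set of codimension greater than $n$. By Thom's transversality theorem the maps with $j^kf(M)\subset\mathcal G(\fa)$ form an open and dense set.

\begin{Lemma}\label{lem:large}
Let $\fa\subseteq A$ be a non-zero ideal which is not large. Then there are $k\geq 1$, an irreducible variety $X\subset\Spec A_k$ of codimension at most $n$, and a polynomial $a\in A_k$ vanishing on $X$, with the following properties.
\begin{itemize}
\item[(i)] The prime $\fp\subset A$ generated by the ideal of $X$ contains $\fa$, and $\fp^N\subset\fa A_\fp$ for some $N$.
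\item[(ii)] Over a general point of $X$, the covector $\nabla a\in S^1$ is a surjective affine function of the variables of order $k+1$.
\end{itemize}
In particular, every non-zero differential ideal of $A$ is large.
\end{Lemma}
\begin{proof}
Let $X_k$ be the zero locus of $\fa\cap A_k$. Since $X_{k+1}$ lies in the preimage of $X_k$, the codimension of $X_k$ is eventually equal to a constant $h\leq n$. From then on each component of codimension $h$ of $X_{k+1}$ is the preimage of a component of $X_k$. So some $X_k$ has a component $X$ of codimension $h$ whose preimage lies in $X_{k'}$ for all $k'\geq k$. This gives (i).

Since $\fp\neq 0$, we may take $k\geq 1$ to be the least integer such that $\fp$ is generated by $\fp\cap A_k$. Regard the elements of $A_k$ as polynomials in the variables of order $k$ with coefficients in $A_{k-1}$. By the choice of $k$, the ideal $\fp\cap A_k$ contains a non-zero polynomial none of whose non-zero coefficients lies in $\fp$. Let $a$ be one of least degree. This degree is positive, and by minimality some derivative $a_{j,\kappa}=\partial a/\partial(\partial^\kappa f_j)$ with $|\kappa|=k$ is not in $\fp$. We have
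$$\partial_ia\in\sum_{j,\,|\kappa|=k}a_{j,\kappa}\,\partial_i\partial^\kappa f_j+A_k.$$
At a general point of $X$ the $n$ linear forms on the right are independent, because multiplication by a non-zero polynomial $\sum_\kappa a_{j,\kappa}y^\kappa$ is injective on the span of $y_1,\dots,y_n$. This proves (ii). Finally, $\fp$ is minimal over $\fa$ by (i) and it is not differential by (ii). So the last claim follows from (D4).
\end{proof}

\section{Second order jets and characteristic covectors}\label{sec:char}
Set $V=S^{d-1}\oplus S^d$ and consider the map
$$\sigma:S^1\times S^2\longrightarrow V,\qquad \sigma(\ell,Q)=\big(\ell^{d-1},(d-1)\ell^{d-2}Q\big).$$
If $\ell=\nabla f$ and $Q=\nabla\ell$ then $\sigma(\ell,Q)=(\ell^{d-1},\nabla(\ell^{d-1}))$. The image of $\sigma$ is irreducible and spans $V$. Therefore, general points of it have maximal rank modulo any fixed subspace of $V$. Given pairs $(\ell_j,Q_j)$, $j=1,\dots,q$, we write $\sigma_j=(\alpha_j,\beta_j)=\sigma(\ell_j,Q_j)$.

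\begin{Definition}
For a non-zero $\xi\in S^1$ set $N_\xi=0\oplus\xi S^{d-1}$, so that $\dim V/N_\xi=s$. The covector $\xi$ is \textit{characteristic} if the images of $\sigma_1,\dots,\sigma_q$ in $V/N_\xi$ have rank less than $\min\{q,s\}$.
\end{Definition}

We need one estimate for $q=s-1$ and one for $q=s+1$. The first rests on the following lemma.

\begin{Lemma}\label{lem:dep}
Let $W$ be a complex vector space with $\dim W\geq 2$, and set $r=\dim S^dW-1$. The locus in $(W\times S^2W)^r$ where the forms $\ell_1^{d-2}Q_1,\dots,\ell_r^{d-2}Q_r$ are linearly dependent has codimension at least two.
\end{Lemma}
\begin{proof}
For a subspace $U\subset S^dW$ let $\rho_U(\ell)$ be the dimension of the image of $\ell^{d-2}S^2W$ in $S^dW/U$. Viewing $U^\perp$ as a space of polynomials on $W$, this is the dimension of the span of their Hessians at $\ell$. Call $U$ \textit{good} if $\{\rho_U=0\}$ has codimension at least two in $W$. The zero subspace is good.

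Assume that $U$ is good and $\codim U\geq 2$. Then $\rho_U\geq 2$ at a general point. Otherwise, take independent $G,H\in U^\perp$. On a dense open set $\Hess H=\varphi\Hess G$ for some function $\varphi$. Euler's formula gives $\dd H=\varphi\,\dd G$ and $H=\varphi G$, so $H/G$ is constant, a contradiction. Stratifying $W$ by the value of $\rho_U$, we get that $\{(\ell,Q)\mid \ell^{d-2}Q\in U\}$ has codimension at least two.

Moreover, $U'=U+\langle\ell^{d-2}Q\rangle$ is good for general $(\ell,Q)$. Indeed, suppose that $\rho_{U'}$ vanishes on an irreducible hypersurface $\Delta$. Then $\Delta$ is one of the finitely many components of $\{\rho_U\leq 1\}$. Since $U$ is good, $U'$ is the span of $U$ and of the spaces $m^{d-2}S^2W$ with $m\in\Delta$. So $U'$ is one of finitely many proper subspaces, and a general $\ell^{d-2}Q$ lies in none of them.

Now, let $U_k$ be the span of the first $k$ forms, with $0\leq k\leq r-1$. By induction $U_k$ is good when the first $k$ pairs are general. Thus the condition $\ell_{k+1}^{d-2}Q_{k+1}\in U_k$ has codimension at least two for a general choice of the first $k$ pairs, and at least one for any choice. The claim follows.
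\end{proof}

\begin{Proposition}\label{prop:below}
Let $q=s-1$ and let the pairs $(\ell_j,Q_j)$ be general. Then the $\alpha_j$ span $S^{d-1}$, and the characteristic covectors form a closed subset of codimension at least two in $\p(S^1)$.
\end{Proposition}
\begin{proof}
Both conditions are open, so one example is enough. Note that $r=s-1-s_{d-1}\geq 0$. For $j>r$ take $Q_j=0$, and take $\ell_j$ so that these $\alpha_j$ form a basis of $S^{d-1}$. Then $\xi$ is characteristic if and only if the forms $\ell_j^{d-2}Q_j$, $j\leq r$, are dependent modulo $\xi$. If $n=2$ then $r=0$ and there are no characteristic covectors. If $n\geq 3$ we apply Lemma \ref{lem:dep} to $W=S^1/\langle\xi\rangle$. For each $\xi$ the dependence is a condition of codimension at least two on the first $r$ pairs. So for a general choice of them it has codimension at least two in $\p(S^1)$.
\end{proof}

\begin{Proposition}\label{prop:above}
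Let $q=s+1$. The locus in $(S^1\times S^2)^q$ where all covectors are characteristic has codimension greater than $n$.
\end{Proposition}
\begin{proof}
Suppose that this closed set has a component of codimension at most $n$. Let $a$ be the codimension of its image in $(S^1)^q$. Fix a general point $(\ell_1,\dots,\ell_q)$ of the image, and a component $X\subset(S^2)^q$ of the fiber. Its codimension $b$ satisfies $a+b\leq n$. The image dominates a product of $q-a$ of the factors, so at least $q-a$ of the $\ell_j$ are general.

Consider the vector bundle
$$Y=\{([\xi],\mu)\in\p(S^1)\times V^*\mid \mu(N_\xi)=0\},$$
whose total space has dimension $n-1+s$. Write $\mu=(\mu_1,\mu_2)$, and define $H_j\in(S^2)^*$ by $H_j(R)=\mu_2(\ell_j^{d-2}R)$. We regard $H_j$ as a symmetric bilinear form on $S^1$. Its kernel contains $\xi$.

Over the open subset of $X\times\p(S^1)$ where the rank of the $\sigma_j$ in $V/N_\xi$ is largest, the $\mu$ vanishing on $N_\xi$ and on all the $\sigma_j$ form a vector bundle $\Gamma$ of positive rank. So $\dim\Gamma\geq qs_2-b+n$. Let $Y'$ be the closure of the image of $\Gamma$ in $Y$. It is irreducible and dominates $\p(S^1)$. Let $J$ be the set of indices $j$ such that $H_j$ vanishes identically on $Y'$. At a general point of $Y'$ and for $j\notin J$, the equation $\mu(\sigma_j)=0$ is a non-trivial affine condition on $Q_j$. Hence the general fiber of $\Gamma\to Y'$ has dimension at most $qs_2-q+|J|$, and
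\begin{equation}\label{eq:codim}
\codim_YY'\leq b-2+|J|.
\end{equation}

First, we show that $J=\emptyset$. Assume the contrary. For $j\in J$ we have $\mu_2(\ell_j^{d-2}S^2)=0$ and $\mu_1(\alpha_j)=0$ on $Y'$. The $\alpha_j$ with $j\in J$ do not span $S^{d-1}$, since this would force $\mu=0$. So the general ones among them are independent, and $\mu_1$ satisfies at least $|J|-a$ independent conditions. If $\ell_j\neq 0$ for some $j\in J$ then, for general $\xi$, also $\mu_2$ satisfies $\binom n2\geq n-1$ independent conditions. Then \eqref{eq:codim} gives $a+b\geq n+1$, a contradiction. If instead $\ell_j=0$ for all $j\in J$ then $a\geq n|J|$. So $|J|=1$ and $b=0$, again contradicting \eqref{eq:codim}.

Therefore $\codim_YY'\leq b-2\leq n-2$. In particular $b\geq 2$ and $a\leq n-2$. The dependence of two linear forms has codimension $n-1$, so the $\ell_j$ are pairwise independent.

Next, we claim that at a general point of $Y'$
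\begin{equation}\label{eq:ker}
\ker H_i\cap\ker H_j=\langle\xi\rangle\quad\text{for all } i\neq j.
\end{equation}
For $n=2$ this holds since $H_j\neq 0$. For $n\geq 3$ fix a general $\xi$, so that $\ell_i,\ell_j$ are independent in $W=S^1/\langle\xi\rangle$. A non-zero $\eta\in W$ lies in both kernels if and only if $\mu_2$ vanishes on $\eta(\ell_i^{d-2}W+\ell_j^{d-2}W)\subset S^dW$. Since $d\geq 3$, this space has dimension at least $2n-3$. As $[\eta]$ moves in $\p^{n-2}$, the $\mu$ violating \eqref{eq:ker} have codimension at least $n-1$. This proves the claim.

Finally, fix a general point of $X$, and let $\mathcal N$ be the conormal space of $X$ at it, so that $\dim\mathcal N=b$. Take a general $\xi$ and a general $\mu$ in the corresponding fiber of $\Gamma$. The vectors $c\in\C^q$ with $\sum_jc_j\sigma_j\in N_\xi$ form a space of dimension at least two. Since the rank is locally constant along $X$, each of these relations extends to the nearby points of $X$. Differentiating it and applying $\mu$, we get
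$$(c_1H_1,\dots,c_qH_q)\in\mathcal N.$$
A non-zero $c$ has at least two non-zero entries, because $\sum_jc_j\alpha_j=0$. By \eqref{eq:ker} the common kernel of the components of this conormal vector is $\langle\xi\rangle$. So for a general $[\xi]\in\p^{n-1}$ the space $\mathcal N$ contains a two-dimensional subspace, each non-zero vector of which determines $[\xi]$. Hence $b\geq n+1$, a contradiction.
\end{proof}

\section{On identifiability of sums of powers of differentials}\label{sec:id}
In this section $F$ is a differential field and $f_1,\dots,f_q\in F$ are differentially independent. We set $\ell_j=\nabla f_j$ and $Q_j=\nabla\ell_j$, so that $\alpha_j=\ell_j^{d-1}$ and $\beta_j=\nabla\alpha_j$. The coefficients of the $\ell_j$ and $Q_j$ are algebraically independent over $\C$. So the statements of Section \ref{sec:char} about general pairs hold for them, over the algebraic closure of $F$. Let $E\subset V$ be the span over $F$ of $\sigma_1,\dots,\sigma_q$.

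For $\alpha\in S^{d-1}$ we regard the operator $\alpha\nabla:u\mapsto\alpha\nabla u$ as a column of $s$ elements of $F\langle\partial\rangle$. A non-zero row $Z\in F\langle\partial\rangle^s$ with $Z\circ(\alpha_j\nabla)=0$ for all $j$ plays the role of a hyperplane tangent at the points $\ell_j^d$. The next result controls its contact locus.

\begin{Lemma}\label{lem:contact}
Let $q=s-1$ and $\alpha\in S^{d-1}$. Assume that a non-zero row $Z$ satisfies $Z\circ(\alpha\nabla)=0$ and $Z\circ(\alpha_j\nabla)=0$ for all $j$. Then $(\alpha,\nabla\alpha)\in E$. Equivalently, there is $c\in F^q$ with
$$\alpha=\sum_jc_j\alpha_j,\qquad \sum_j\alpha_j\nabla c_j=0.$$
\end{Lemma}
\begin{proof}
Write $\alpha=\sum_jc_j\alpha_j$, and set $\psi=\sum_j\alpha_j\nabla c_j=\nabla\alpha-\sum_jc_j\beta_j$. We must show that $\psi$ lies in $E_0=\{\psi'\in S^d\mid(0,\psi')\in E\}$. We have the identity of operators
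$$\sum_j\alpha_j\nabla(c_ju)-\alpha\nabla u=\psi u,$$
so $Z\circ\psi=0$. The same argument with $\alpha=0$ gives $Z\circ\psi'=0$ for all $\psi'\in E_0$. Hence the principal symbol $z(\xi)\in(S^d)^*$ of $Z$ vanishes on $\psi$, on $E_0$ and on all the $\xi\alpha_j$.

By Proposition \ref{prop:below} we have $\dim E_0=s-1-s_{d-1}$, and $E_0\oplus\xi S^{d-1}$ is a hyperplane of $S^d$ for $[\xi]$ in an open set $\mathcal O\subset\p(S^1)$ whose complement has codimension at least two. Since $z(\xi)\neq 0$ for general $\xi$, the form $\psi$ lies in this hyperplane for general $[\xi]$, and hence for all $[\xi]\in\mathcal O$. Its component in $E_0$ is a regular function on $\mathcal O$, so it is a constant $\psi'$. Then $\psi-\psi'$ is divisible by a general linear form, and therefore $\psi=\psi'$.
\end{proof}

\begin{Proposition}\label{prop:inf}
Let $q<s$. If $v\in F^q$ and $\sum_j\alpha_j\nabla v_j=0$ then $\nabla v_j=0$ for all $j$.
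\end{Proposition}
\begin{proof}
Adjoining new differential indeterminates $f_j$, with $v_j=0$, we may assume that $q=s-1$. By (D1) there is a non-zero row $Z$ with $Z\circ(\alpha_j\nabla)=0$ for all $j$. Applying $\delta$ to the equation we get
$$\sum_j\alpha_j\nabla\delta v_j+(d-1)\sum_j\ell_j^{d-2}(\nabla v_j)\nabla\delta f_j=0.$$
Now $Z$ kills the first sum. By (D2) it follows that $Z\circ(\ell_j^{d-2}(\nabla v_j)\nabla)=0$ for each $j$. Consider the index $j=1$ and the injective linear map
$$\tau:S^1\oplus S^2\to V,\qquad \tau(\eta,R)=\big(\ell_1^{d-2}\eta,\ (d-2)\ell_1^{d-3}Q_1\eta+\ell_1^{d-2}R\big).$$
Note that $\tau(\ell_1,Q_1)=\sigma_1$. With $\eta=\nabla v_1$ and $R=\nabla\eta$, Lemma \ref{lem:contact} for $\alpha=\ell_1^{d-2}\eta$ gives
\begin{equation}\label{eq:tau}
\tau(\eta,R)=\sum_kc_k\sigma_k
\end{equation}
for some $c_k\in F$. We claim that $c_k=0$ for $k\geq 2$.

Assume that $d\geq 4$. Then $s_{d-1}-s_2\geq s_3-s_2=\binom{n+1}{3}\geq n-2$. So the image of $\tau$ has codimension $s+s_{d-1}-n-s_2\geq s-2$ in $V$. It depends only on $(\ell_1,Q_1)$, hence $\sigma_2,\dots,\sigma_{s-1}$ are independent modulo it, and the claim follows.

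Now, assume that $d=3$. In this case we need the third derivatives. Let $F_0\subset F$ be the field generated over $\C$ by the first and second derivatives of all the $f_k$ and by the third derivatives of $f_1$. We have $\tau(0\oplus S^2)=N_{\ell_1}$, and $\sigma_1,\dots,\sigma_{s-1}$ are independent modulo $N_{\ell_1}$. So the $\eta\in S^1$ for which \eqref{eq:tau} has a solution $(R,c)$ form a subspace $T$, and on $T$ this solution is a linear function $(R(\eta),c(\eta))$. All of these are defined over $F_0$.

Let $\mu=(\mu_1,\mu_2)\in V^*$ be an equation over $F_0$ of the hyperplane $E\oplus N_{\ell_1}$. Then $\mu_2(\ell_kS^2)\neq 0$ for every $k\geq 2$. Otherwise, by symmetry, this space would vanish for all $k$, giving $\mu_2=0$ and then $\mu_1=0$. Set
$$w_k=\big(\mu_2(\ell_k\partial_1Q_k),\dots,\mu_2(\ell_k\partial_nQ_k)\big)\in F^n,\qquad k\geq 2.$$
As in the proof of Lemma \ref{lem:large}, the entries of $w_k$ are independent linear forms in the third derivatives of $f_k$. Hence the entries of $w_2,\dots,w_{s-1}$ are algebraically independent over $F_0$.

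Apply $\partial_i$, and then $\mu$, to \eqref{eq:tau}. The terms containing $\partial_iR$ and $\partial_ic_k$ are killed by $\mu$. Furthermore, since $\eta=\nabla v_1$, we have $\partial_i\eta=\frac12\partial R/\partial e_i$, which is a linear function of $\eta$. We obtain
$$\Phi(\eta):=\sum_{k\geq 2}c_k(\eta)w_k-B(\eta)=0,$$
where $B:T\to F^n$ is a linear map defined over $F_0$ and independent of $v$. The same computation applies to $f_1$ in place of $v_1$, so $\Phi(\ell_1)=0$. Let $T'$ be a complement of $\langle\ell_1\rangle$ in $T$ defined over $F_0$. Since $\tau$ is injective, the map $(c_k)_{k\geq 2}$ is injective on $T'$. So, by specializing the $w_k$, we can turn $\Phi|_{T'}$ into any linear map defined over $F_0$. As $\dim T'<n$, the map $\Phi|_{T'}$ is injective. Hence $\eta\in\langle\ell_1\rangle$, and the claim holds also for $d=3$.

By the claim $\nabla v_1=c_1\ell_1$ and $\nabla\nabla v_1=c_1Q_1$. Arguing in the same way for each index, we get $\nabla v_j=\lambda_j\ell_j$ with $\lambda_j\in F$. So $\sum_j\lambda_j\ell_j^d=0$. Since $s-1$ general $d$-th powers are independent, all the $\lambda_j$ vanish.
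\end{proof}

\begin{Proposition}\label{prop:id}
Let $q<s$. If $g\in F^q$ and $\sum_j(\nabla g_j)^d=\sum_j\ell_j^d$ then the forms $(\nabla g_j)^d$ are a permutation of the forms $\ell_j^d$.
\end{Proposition}
\begin{proof}
Adjoining the same new indeterminates to $f$ and $g$, we may assume that $q=s-1$. Set $\alpha_j'=(\nabla g_j)^{d-1}$. By (D1) there is a non-zero row $Z$ with $Z\circ(\alpha_j'\nabla)=0$ for all $j$. Applying $\delta$ to the hypothesis we get
$$\sum_j\alpha_j'\nabla\delta g_j=\sum_j\alpha_j\nabla\delta f_j.$$
So (D2) yields $Z\circ(\alpha_j\nabla)=0$ for all $j$. By Lemma \ref{lem:contact} and Proposition \ref{prop:inf}
$$(\nabla g_j)^{d-1}=\sum_kc_{jk}\ell_k^{d-1},$$
where the $c_{jk}$ are constants of $F$.

The multiples of $(d-1)$-th powers of linear forms are cut out by polynomial equations over $\C$. By (D3) the right hand side still satisfies these equations after any specialization of the $\ell_k$. Since $d-1\geq 2$, the form $ce_1^{d-1}+c'e_2^{d-1}$ does not satisfy them when $cc'\neq 0$. Hence for each $j$ at most one $c_{jk}$ is non-zero, and $(\nabla g_j)^d$ is a multiple of one of the $\ell_k^d$. These $q$ forms are independent, so each of them occurs exactly once and with coefficient one.
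\end{proof}

It remains to pass from differential fields to smooth functions.

\begin{proof}[Proof of Theorem \ref{main1}]
In the ring of differential polynomials in $f_1,\dots,f_q,g_1,\dots,g_q$ let $I$ be the differential ideal generated by the coefficients of $\sum_j(\nabla g_j)^d-\sum_j(\nabla f_j)^d$. Let $\Theta_1,\dots,\Theta_m$ be the coefficients, with respect to $t,e_1,\dots,e_n$, of
\begin{equation}\label{eq:prod}
\prod_j\big(t-(\nabla g_j)^d\big)-\prod_j\big(t-(\nabla f_j)^d\big).
\end{equation}
Invert all non-zero differential polynomials in $f$. By (D4) the residue field at any prime minimal over $I$ is then a differential field in which the $f_j$ are differentially independent. By Proposition \ref{prop:id} the $\Theta_i$ lie in all these primes. Hence there are an integer $N$ and a non-zero differential polynomial $P$ in $f$ with $P\Theta_i^N\in I$ for all $i$. The undifferentiated $f_j$ occur neither in the generators of $I$ nor in the $\Theta_i$, so we may take $P\in A$. In the same way, using Proposition \ref{prop:inf} and replacing $P$ by a multiple, we may assume that $P$ times a power of each $\partial_iv_j$ lies in the differential ideal generated by the coefficients of $L_f(v)$.

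By Lemma \ref{lem:large} the differential ideal $\fa$ generated by $P$ is large. Consider the maps $f$ such that $j^kf(M)\subset\mathcal G(\fa)$, and such that the $f_j$ and the $f_i\pm f_j$, $i\neq j$, are Morse functions. They form an open and dense set. For such an $f$ every point of $M$ has a chart in which $P(f)$ does not vanish to infinite order at that point. So it is a limit of points where $P(f)\neq 0$. Evaluating the above relations on smooth functions, and using continuity, we get (ii), and in the situation of (i) we get that \eqref{eq:prod} vanishes on $U$.

Outside a closed discrete set the forms $(\dd f_j)^d$ are non-zero and distinct. There we have $\dd g_j=\zeta_j\dd f_{\pi(j)}$, for a locally constant permutation $\pi$ and locally constant $d$-th roots of unity $\zeta_j$. Since $n\geq 2$, the complement of this set in $U$ is connected and dense, and (i) follows.
\end{proof}

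\begin{Remark}\label{rem:det}
The bound $q<s$ in Proposition \ref{prop:inf} is sharp. Let $q=s$ and let $f$ be an analytic germ with general $2$-jet, so that $V=E\oplus N_\xi$ for some $\xi$. The assignment $v\mapsto\theta=\sum_jv_j\alpha_j$ identifies the solutions of $L_f(v)=0$ with the forms $\theta$ such that $(\theta,\nabla\theta)\in E$. This is a first order system of $s_{d-1}$ equations in $s_{d-1}$ unknowns whose symbol at $\xi$ is invertible. By the Cauchy--Kovalevskaya theorem its space of local solutions is infinite dimensional.
\end{Remark}

\section{On infinitesimal invertibility of the Waring operator}\label{sec:inv}
In the next two propositions $q=s+1$, and $\ell_j,Q_j,\alpha_j,\beta_j$ have coefficients in $A$. Let $\mathcal M$ be the left $A\langle\partial\rangle$-module with one generator $\omega(m)$ for each monomial $m\in S^d$ and with relations
\begin{equation}\label{eq:rel}
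\sum_i\partial_i\,\omega(e_i\alpha_j)=0,\qquad j=1,\dots,q,
\end{equation}
where $\omega:S^d\to\mathcal M$ is extended $A$-linearly. Let $\Lambda_j\in A\langle\partial\rangle^s$ be the row expressing the $j$-th relation. The matrix $\Lambda$ with these rows is the formal adjoint of $-L_f$. Set
$$\fa=\{p\in A\mid p\,\omega=0\}.$$
If $p\in\fa$ then $C\circ\Lambda=p\Id$ for some matrix $C$ over $A\langle\partial\rangle$. Taking adjoints we get a matrix $R_p$ over $A\langle\partial\rangle$ such that
\begin{equation}\label{eq:inv}
L_f\circ R_p=p\Id.
\end{equation}
So our aim is to show that $\fa$ is large.

\begin{Proposition}\label{prop:nonzero}
The ideal $\fa$ is non-zero.
\end{Proposition}
\begin{proof}
Let $K$ be the fraction field of $A$. We must show that $\omega=0$ in $\mathcal M_K=K\otimes_A\mathcal M$. Since $q>s$, by (D1) there is a relation $\sum_jZ_j\Lambda_j=0$ over $K\langle\partial\rangle$ with, say, $Z_1\neq 0$.

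For $h\in K$ let $\delta_h$ be the derivation of $K$ sending $\partial^\kappa f_1$ to $\partial^\kappa h$ and the other variables to zero. It commutes with the $\partial_i$, so it acts on $K\langle\partial\rangle$, coefficient by coefficient, as a derivation. Applying it to the relation we get $Z_1\delta_h(\Lambda_1)=-\sum_j\delta_h(Z_j)\Lambda_j$. Therefore, in $\mathcal M_K$ we have
$$Z_1\sum_i\partial_i\,\omega(e_i\ell_1^{d-2}\nabla h)=0\quad\text{for all } h\in K.$$
By the Leibniz rule the left hand side is a finite sum $\sum_\kappa(\partial^\kappa h)m_\kappa$, where the $m_\kappa\in\mathcal M_K$ do not depend on $h$. The maps $\partial^\kappa:K\to K$ are linearly independent over $K$, as one sees by evaluating them on a variable of very high order. So all the $m_\kappa$ vanish. Collecting the terms with $|\kappa|$ equal to the order of $Z_1$ plus two, we get the polynomial identity
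$$z(\xi)\,\omega(\ell_1^{d-2}\xi^2)=0,$$
where $z\neq 0$ is the principal symbol of $Z_1$. Hence $\omega(\ell_1^{d-2}S^2)=0$. The presentation of $\mathcal M_K$ is symmetric in the $f_j$, so $\omega(\ell_j^{d-2}S^2)=0$ for all $j$. The $\ell_j^{d-2}$ span $S^{d-2}$ over $K$, and we conclude that $\omega=0$.
\end{proof}

\begin{Proposition}\label{prop:large}
The ideal $\fa$ is large.
\end{Proposition}
\begin{proof}
Assume the contrary, and take $k,X,\fp,a$ as in Lemma \ref{lem:large}. We first find a jet over $X$ at which $\nabla a$ is non-zero and not characteristic. Since $\codim X\leq n$, Proposition \ref{prop:above} shows that at a general jet over $X$ a general covector $\xi$ is not characteristic.

If $k\geq 2$, by Lemma \ref{lem:large}(ii) we can obtain $\nabla a=\xi$ by changing only the variables of order $k+1$. This does not affect the $\sigma_j$. If $k=1$ let $y_j$ be the gradient of $a$ with respect to the coefficients of $\ell_j$, so that $\nabla a=\frac12\sum_j\partial_{y_j}Q_j$. We may assume that $y_1\neq 0$ and $\xi(y_1)\neq 0$. Replacing $Q_1$ by $Q_1+2\xi\theta$, with $\theta\in S^1$, changes $\sigma_1$ by an element of $N_\xi$, so $\xi$ is still not characteristic. It changes $\nabla a$ by $\xi(y_1)\theta+\theta(y_1)\xi$, which is a bijective function of $\theta$. So again we can obtain $\nabla a=\xi$.

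From now on let $\xi=\nabla a$, a covector with coefficients in $A$. We have shown that a maximal minor of the matrix formed by the $\sigma_j$ and the generators of $N_\xi$ is not in $\fp$. Hence the $\sigma_j$ and $N_\xi$ generate $V$ over $A_\fp$. In particular the $\alpha_j$ generate $S^{d-1}$.

We work in $\mathcal M_\fp$. Let $\omega':S^{d-1}\to\mathcal M_\fp$ be the $A_\fp$-linear map given on monomials by $\omega'(m)=\sum_i\partial_i\,\omega(e_im)$. The relations \eqref{eq:rel} read
\begin{equation}\label{eq:rel2}
\omega'(\alpha_j)+\omega(\beta_j)=0.
\end{equation}
By Lemma \ref{lem:large}(i) we have $\omega\neq 0$, and $a^N\omega=0$ for some $N\geq 1$, which we take minimal. The Leibniz rule gives $a^N\omega'(\theta)=-Na^{N-1}\omega(\xi\theta)$ for all $\theta\in S^{d-1}$. Multiplying \eqref{eq:rel2} by $a^N$, we see that $a^{N-1}\omega$ vanishes on the $\xi\alpha_j$, and hence on $\xi S^{d-1}$. On the other hand, for any $\psi\in S^d$ we can write $(0,\psi)=\sum_jc_j\sigma_j+(0,\xi\theta)$, and then \eqref{eq:rel2} gives $\omega(\psi)=\omega(\xi\theta)$. So $a^{N-1}\omega=0$, a contradiction.
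\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $q>s$. It is enough to vary $s+1$ components of $f$, so we may assume that $q=s+1$. By Proposition \ref{prop:large} the maps with $j^kf(M)\subset\mathcal G(\fa)$ form an open and dense set. Choose finitely many generators of $\fa\cap A_k$. The loci where one of them is non-zero in one of the charts form a locally finite open cover of $\mathcal G(\fa)$. Let $\{\chi_\nu\}$ be a partition of unity subordinate to it, and let $p_\nu$ be the corresponding generators. Set
$$R_f(\gamma)=\operatorname{Re}\sum_\nu R_{p_\nu}\left(\frac{\chi_\nu(j^kf)}{p_\nu(j^kf)}\,\gamma\right),$$
where each term is computed in its own chart. Since $L_f$ is real, \eqref{eq:inv} gives $L_f(R_f(\gamma))=\gamma$. So $\W_q$ is infinitesimally invertible over $\mathcal G(\fa)$, and it is open there by Theorem \ref{ift}.

Conversely, let $q$ and $f$ be arbitrary, and assume that $L_f\circ R=\Id$ for a differential operator $R$. The operator $\Pi=\Id-R\circ L_f$ satisfies $L_f\circ\Pi=0$, and it is non-zero since it fixes the constants. Choose an entry of $\Pi$ in some chart, and a point $x$ at which its principal symbol is non-zero. This entry is surjective on formal power series at $x$. Hence the $(r+1)$-jets at $x$ of the elements of $\ker L_f$ form a space of dimension at least $\binom{n+r+1}{n}$. Since $L_f$ maps $(r+1)$-jets onto $r$-jets, we get
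$$(q-1)\binom{n+r+1}{n}\geq s\binom{n+r}{n}$$
for all $r$. Letting $r$ go to infinity we conclude that $q>s$.
\end{proof}

As a consequence, we get a differential counterpart of the Alexander--Hirschowitz theorem, with no exceptional cases.

\begin{Corollary}\label{cor:rank}
The least $q$ for which the image of $\W_q$ has an interior point is $s$ or $s+1$. Furthermore, there are an integer $r$ and a dense Zariski open set of $r$-jets of forms with the following property: a smooth complex form of degree $d$ on $\R^n$ whose $r$-jet at $x$ lies in this set is, near $x$, a sum of $s+1$ powers of differentials of smooth complex functions, and it is not a sum of $s-1$.
\end{Corollary}
\begin{proof}
The $r$-jet of $\W_q(f)$ is a polynomial function of the $(r+1)$-jet of $f$. For $q<s$ and $r$ large this map is not dominant, for dimension reasons. This gives both lower bounds, and with Theorem \ref{main2} it proves the first statement.

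Let $q=s+1$. Omitting the real part in the formula for $R_f$, we see that $\W_q$ is infinitesimally invertible over the complex jets at which $\fa\cap A_k$ does not vanish. Take $r\geq k$ at least as large as in Theorem \ref{ift}. At those jets the above polynomial map has surjective differential, so their image contains a dense Zariski open set. If the $r$-jet of $\gamma$ at $x$ lies in it, there is a map $f$ on a ball around $x$, at which $\W_q$ is infinitesimally invertible, such that $\gamma-\W_q(f)$ vanishes to order $r+1$ at $x$. Multiply this difference by a cutoff function at scale $\varepsilon$ which is equal to one near $x$. The product has $C^r$-norm $O(\varepsilon)$, and we conclude by Theorem \ref{ift}.
\end{proof}

\end{document}
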